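\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Sph{\mathbb{S}^{N-1}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\let\e=\varepsilon
\let\ol=\overline
\def\cv{\underset{t\to+\infty}{\longrightarrow}}

\title{\bf Exact spreading speed and sustained oscillations in the heterogeneous SIRS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the SIRS reaction-diffusion system in a periodic medium. Ducasse and Laborde showed that, when immunity is lost fast enough, a localized outbreak converges to an endemic equilibrium and spreads with a speed lying between two bounds. They conjectured that the upper bound is the true speed, and that the condition on the loss of immunity is unnecessary. We prove the first conjecture, for every rate of loss of immunity, and we disprove the second. In every dimension, we construct smooth coefficients for which every localized outbreak spreads and then oscillates forever. We also prove convergence under conditions that do not involve the size of the heterogeneities. These conditions cover the whole homogeneous case.
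\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We are interested in the system
\begin{equation}\label{SIRS}
\left\{
\begin{array}{rll}
\partial_t S &= d\Delta S-\alpha(x)SI+\lambda(x)R,\quad &t>0,\ x\in\R^N,\\
\partial_t I &= d\Delta I+\alpha(x)SI-\mu(x)I,\quad &t>0,\ x\in\R^N,\\
\partial_t R &= d\Delta R+\mu(x)I-\lambda(x)R,\quad &t>0,\ x\in\R^N,
\end{array}
\right.
\end{equation}
where $d>0$ and where $\alpha,\mu,\lambda$ are positive, H\"older continuous and periodic. Unless otherwise stated, periodic means $\Z^N$-periodic.

This is a spatial compartmental model in the tradition of Kermack and McKendrick \cite{KM}. The unknowns are the densities of \emph{susceptible}, \emph{infectious} and \emph{recovered} individuals, and $\alpha,\mu,\lambda$ are the rates of transmission, of recovery and of loss of immunity.

Suppose that some infectious individuals are introduced in a bounded region. One wants to know how fast the disease invades space, and what it leaves behind the front. Ducasse and Laborde \cite{DL} gave partial answers when $\lambda$ is large. We show that the speed never depends on $\lambda$, whereas the behavior behind the front does. For the same $\alpha$ and $\mu$, the solutions can converge for one choice of $\lambda$ and oscillate forever for another.

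\subsection{Related results}

\subsubsection{Reaction-diffusion equations}

Let $\gamma,\beta$ be periodic and H\"older continuous, with $\beta>0$, and consider the Fisher-KPP equation
\begin{equation}\label{KPP}
\partial_t u=d\Delta u+\gamma u-\beta u^2,\quad t>0,\ x\in\R^N.
\end{equation}
We write $\lambda_1(L)$ for the principal periodic eigenvalue of an elliptic operator $L$. The function
\[
k(\rho):=\lambda_1\big(-d\Delta+2d\rho\cdot\nabla-d|\rho|^2-\gamma\big),\qquad \rho\in\R^N,
\]
is even and concave, so that $k(\rho)\le k(0)$. When $k(0)<0$, we set
\begin{equation}\label{FG}
w_\gamma(e):=\inf_{\rho\cdot e>0}\frac{-k(\rho)}{\rho\cdot e},\qquad
\W_\gamma:=\{re\ :\ e\in\Sph,\ 0\le r\le w_\gamma(e)\}.
\end{equation}
We shall use the following classical result, see \cite{FG,W,BHR,BHN,Rossi}.

\begin{theorem}[Freidlin-G\"artner]\label{th FG}
Assume that $\lambda_1(-d\Delta-\gamma)<0$. Then $w_\gamma$ is positive and continuous, and \eqref{KPP} has a unique positive bounded stationary solution $p$, which is periodic. If $u(0,\cdot)$ is continuous, compactly supported, non-negative and non-zero, then for all $\e\in(0,1)$,
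\[
\sup_{x\in(1-\e)t\W_\gamma}|u(t,x)-p(x)|\cv0,\qquad \sup_{x\notin(1+\e)t\W_\gamma}u(t,x)\cv0 .
\]
\end{theorem}

\subsubsection{Reaction-diffusion systems and epidemiology}

As in \cite{DL}, we consider initial data $(S_0,I_0,0)$ where $S_0$ is positive, periodic and H\"older continuous, and $I_0$ is continuous, compactly supported, non-negative and non-zero. We call such data \emph{admissible}, and we define
\[
M:=\int_{[0,1]^N}S_0,\qquad \gamma^\star:=\alpha M-\mu,\qquad \lambda_1^\star:=\lambda_1(-d\Delta-\gamma^\star).
\]
We call $M$ the \emph{mean} of the datum. An \emph{endemic equilibrium} is a periodic stationary solution of \eqref{SIRS} whose components are positive and add up to $M$.

If $\lambda_1^\star\ge0$, the solution tends uniformly to $(M,0,0)$, whatever $\lambda$ is \cite[Theorem 1.2]{DL}. We therefore only consider the case
\begin{equation}\label{super}
\lambda_1^\star<0,
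\end{equation}
and we write $w^\star:=w_{\gamma^\star}$ and $\W:=\W_{\gamma^\star}$. In this case, \cite[Theorem 1.2]{DL} assumes that
\begin{equation}\label{Lambda0}
\min\lambda>\Lambda_0:=\max\mu\ \frac{\max(\gamma^\star/\alpha)}{\min(\gamma^\star/\alpha)}\left(\frac{\max\alpha}{\min\alpha}+1\right).
\end{equation}
The contraction estimate on which it rests needs $\min\gamma^\star>0$, and we regard this as part of \eqref{Lambda0}. The conclusion is that the solution converges locally uniformly to an endemic equilibrium, and spreads with a speed between $w^\star$ and a smaller speed $w_\star$, which depends on $\lambda$. For constant coefficients, \eqref{Lambda0} is relaxed to $\lambda>\mu$, and $w_\star=w^\star\sqrt{1-\mu/\lambda}$. It is conjectured in \cite[Remark 1.4]{DL} that the speed is exactly $w^\star$, and that the theorem remains true without \eqref{Lambda0}.

Traveling waves for homogeneous SIRS systems are studied in \cite{AA} and, when only $I$ diffuses and $\lambda$ is small, in \cite{DGIS}. Spreading speeds for prey-predator systems, which also lack a comparison principle, are obtained in \cite{DGM}. Ducrot and Jin \cite{DJ} reduce such systems to a scalar KPP inequality by means of pointwise estimates between the components, see also \cite{Jin}. Our computation of the speed uses their idea.

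Oscillations caused by spatial heterogeneity were recently found in two other models. Li, Song, Zhang and Zhou \cite{LSZZ} treat an SIS system with standard incidence and unequal diffusivities, and Lou and Xin \cite{LX} treat prey-predator systems. Both works are set on a bounded interval and obtain time-periodic solutions by Hopf bifurcation from an equilibrium. A local bifurcation does not tell what happens to the solutions issued from admissible data in $\R^N$, and our construction is of a different nature.

\subsection{Main results}

Our first result gives the exact speed, under the necessary condition \eqref{super} alone.

\begin{theorem}\label{th speed}
Assume \eqref{super}. Then \eqref{SIRS} has an endemic equilibrium. Moreover, there is $c>0$, depending only on $d,\alpha,\mu,\lambda,M$, such that for every admissible datum with mean $M$ and every $\e\in(0,1)$,
\begin{equation}\label{inside}
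\liminf_{t\to+\infty}\ \inf_{x\in(1-\e)t\W}\ \min\{S,I,R\}\ge c
\end{equation}
and
\begin{equation}\label{outside}
\sup_{x\notin(1+\e)t\W}\big(|S-M|+I+R\big)\cv0 .
\end{equation}
\end{theorem}

The second result gives convergence in the whole invaded region.

\begin{theorem}\label{th cv}
Assume \eqref{super} and one of the following conditions:
\begin{itemize}
\item[(a)] $\lambda(x)\ge2\mu(x)$ for all $x\in\R^N$;
\item[(b)] the ratios $\mu/\alpha$ and $\lambda/\alpha$ are constant.
\end{itemize}
Then the endemic equilibrium $(S^\star,I^\star,R^\star)$ is unique. For every admissible datum with mean $M$ and every $\e\in(0,1)$,
\[
\sup_{x\in(1-\e)t\W}\big(|S-S^\star|+|I-I^\star|+|R-R^\star|\big)\cv0 .
\]
\end{theorem}

Since $\Lambda_0\ge2\max\mu$, condition \eqref{Lambda0} implies (a). Condition (a) is pointwise, involves neither $\alpha$ nor $M$, and allows $\gamma^\star$ to change sign. Condition (b) settles the homogeneous case.

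\begin{corollary}\label{cor hom}
Let $\alpha,\mu,\lambda$ be any positive constants with $\alpha M>\mu$, and let $c^\star=2\sqrt{d(\alpha M-\mu)}$. For every admissible datum with mean $M$ and every $\e\in(0,1)$, the solution converges to
\[
\left(\frac\mu\alpha,\ \frac{\lambda(\alpha M-\mu)}{\alpha(\lambda+\mu)},\ \frac{\mu(\alpha M-\mu)}{\alpha(\lambda+\mu)}\right)
\]
uniformly in $|x|\le(1-\e)c^\star t$, and to $(M,0,0)$ uniformly in $|x|\ge(1+\e)c^\star t$.
\end{corollary}

Our last and main result is that convergence fails in general.

\begin{theorem}\label{th osc}
Let $N\ge1$, $d>0$ and $M>0$. There are smooth positive periodic functions $\alpha,\mu,\lambda$ with $\min\gamma^\star>0$, and a number $\ell>0$, with the following property. For every admissible datum with mean $M$, the solution of \eqref{SIRS} satisfies
\[
\liminf_{t\to+\infty}I(t,j)\le\ell\qquad\text{and}\qquad\limsup_{t\to+\infty}I(t,j)\ge2\ell
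\]
for all but finitely many $j\in\Z^N$.
\end{theorem}

In this example \eqref{super} holds and $\Lambda_0$ is a finite positive number. An endemic equilibrium exists and the disease spreads with speed $w^\star$, but no admissible datum with mean $M$ gives a convergent solution. The second conjecture of \cite{DL} recalled above is thus false in every dimension. By Theorem \ref{th cv}, convergence is restored if one keeps $\alpha,\mu$ and replaces $\lambda$ by $2\mu$.

\medskip
In Section \ref{sec stat} we build the endemic equilibrium. In Section \ref{sec evol} we prove Theorems \ref{th speed} and \ref{th cv} by studying entire solutions. Section \ref{sec osc} contains the proof of Theorem \ref{th osc}. There, we choose the coefficients so that each periodicity cell contains a region where \eqref{SIRS} behaves like a logistic equation with delay.

\begin{remark}
Some questions remain open.
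\begin{itemize}
\item Consider the infimum of the constants $c$ such that \eqref{super} and $\lambda\ge c\mu$ always imply convergence. Theorems \ref{th cv} and \ref{th osc} show that it lies in $(0,2]$. We do not know its value.
\item We do not know whether the oscillations in Theorem \ref{th osc} are asymptotically periodic in time.
\item The case of unequal diffusivities, also raised in \cite{DL}, is not treated here.
\end{itemize}
\end{remark}

\section{Existence of stationary solutions}\label{sec stat}

\begin{prop}\label{prop stat}
Under \eqref{super}, there is an endemic equilibrium. If $\lambda\ge2\mu$, every endemic equilibrium satisfies $R^\star<I^\star$.
\end{prop}

\begin{proof}
We apply the Schauder theorem to the shape of $I^\star$, its amplitude being fixed by an eigenvalue condition. All functions are periodic and all integrals are over $[0,1]^N$. As in \cite{DL}, let $Z(f)$ be the solution of $-d\Delta Z(f)+\lambda Z(f)=\mu f$. The periodic Green function of $-d\Delta+\max\lambda$ has a positive lower bound. Hence there is $c>0$ such that $Z(f)\ge c\int f$ for all continuous $f\ge0$.

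If $\phi\ge0$ and $-d\Delta\phi\le\gamma^\star\phi$, then by comparison $\phi\le e^{\|\gamma^\star\|_\infty}e^{d\Delta}\phi\le C\int\phi$, with $C\ge1$ independent of $\phi$. With this $C$, let
\[
\mathcal C:=\Big\{f\text{ continuous}\ :\ 0\le f\le C,\ \int f=1\Big\}.
\]
For $f\in\mathcal C$, the function
\[
s\in[0,+\infty)\mapsto\lambda_1\big(-d\Delta-\gamma^\star+s\alpha(f+Z(f))\big)
\]
is continuous and increasing. It equals $\lambda_1^\star<0$ at $s=0$ and is bounded below by $\lambda_1^\star+sc\min\alpha$. It has therefore a unique zero $s(f)>0$, which is bounded independently of $f$. Let $\Phi(f)$ be the corresponding positive eigenfunction with integral $1$. By the choice of $C$, we have $\Phi(f)\in\mathcal C$.

Elliptic estimates show that $\Phi(\mathcal C)$ is bounded in $W^{2,p}$ for all finite $p$, hence relatively compact for the uniform norm. The map $\Phi$ is continuous, by this compactness and the uniqueness of the pair $(s(f),\Phi(f))$. So it has a fixed point $f$. Set
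\[
I^\star:=s(f)f>0,\qquad R^\star:=Z(I^\star)>0,\qquad S^\star:=M-I^\star-R^\star.
\]
This triple is a stationary solution of \eqref{SIRS}, and it is classical by the Schauder estimates. Since $-d\Delta S^\star+\alpha I^\star S^\star=\lambda R^\star>0$, the maximum principle gives $S^\star>0$.

Finally, every endemic equilibrium satisfies
\[
(-d\Delta+\lambda)(I^\star-R^\star)=(\lambda-2\mu+\alpha S^\star)I^\star .
\]
If $\lambda\ge2\mu$, the right-hand side is positive, hence so is $I^\star-R^\star$.
\end{proof}

\section{Long-time behavior of the evolution system}\label{sec evol}

\subsection{Definitions}

Let $(S,I,R)$ be the solution issued from an admissible datum with mean $M$. Its components are non-negative, and $I>0$ for $t>0$. The total density $P:=S+I+R$ solves $\partial_tP=d\Delta P$. Thus the solution is global and bounded, and $P(t,\cdot)\to M$ uniformly as $t\to+\infty$.

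Let $\EE$ be the set of classical solutions of \eqref{SIRS} on $\R\times\R^N$ whose components are non-negative and add up to $M$. This set is invariant under translations in $\R\times\Z^N$. By parabolic estimates, it is compact for locally uniform convergence. By the same estimates, if $t_n\to+\infty$ and $x_n\in j_n+[0,1)^N$ with $j_n\in\Z^N$, a subsequence of $(S,I,R)(\cdot+t_n,\cdot+j_n)$ converges locally uniformly to an element of $\EE$. We call it a \emph{limit along} $(t_n,x_n)$.

\subsection{Preliminary results}

We start with a form of the maximum principle.

\begin{lemma}\label{lem mp}
Let $z$ be a bounded classical solution of
\[
\partial_tz-d\Delta z-B\cdot\nabla z\le g\,(f-z)\quad\text{in }(-\infty,T]\times\R^N,
\]
where $B,f,g$ are bounded and $g\ge g_0>0$. Then $z\le\sup f$. If the inequality is reversed, then $z\ge\inf f$.
\end{lemma}

\begin{proof}
For $t\ge s$, compare $z$ with the supersolution $\sup f+(\|z\|_\infty+\|f\|_\infty)e^{-g_0(t-s)}$, and let $s\to-\infty$. For the second statement, change signs.
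\end{proof}

The next lemma says that there are few recovered individuals wherever there are few infectious ones. It is the analogue for \eqref{SIRS} of the pointwise estimates in \cite{DJ,Jin}.

\begin{lemma}\label{lem RI}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta,d,\alpha,\mu,\lambda,M$, such that
\[
R\le\eta+C_\eta I\quad\text{in }\R^N.
\]
This holds at all times for the elements of $\EE$, and at all large times for each solution issued from an admissible datum with mean $M$.
\end{lemma}

\begin{proof}
We claim that there is $\theta>0$ such that, for the elements of $\EE$,
\begin{equation}\label{implication}
I(t,x)\le\theta\ \Longrightarrow\ R(t,x)<\eta .
\end{equation}
Otherwise, by invariance and compactness, some element of $\EE$ satisfies $I(0,x_0)=0$ and $R(0,x_0)\ge\eta$ at some point $x_0$. The strong maximum principle gives $I\equiv0$ for $t\le0$. Lemma \ref{lem mp} then gives $R\equiv0$ for $t\le0$, a contradiction.

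If \eqref{implication} failed for a solution of the Cauchy problem at points $(t_n,x_n)$ with $t_n\to+\infty$, it would fail for a limit along $(t_n,x_n)$. So it holds for large $t$. Since $R\le2M$ for large $t$, we can take $C_\eta=2M/\theta$.
\end{proof}

We shall use twice a classical Lyapunov function of Volterra type. We refer to \cite{KW} for such functions in epidemiology, and to \cite{DGM,GS} for their use on entire solutions. Let $\bar\mu,\bar\lambda,\bar I,\bar R$ be positive constants, and set
\begin{equation}\label{def H}
\tilde I:=I-\bar I,\qquad\tilde R:=R-\bar R,\qquad H:=\bar\mu\Big(\tilde I-\bar I\ln\frac I{\bar I}\Big)+\frac12\tilde R^2\ \ge0 .
\end{equation}
Suppose that $I>0$ and that, for some functions $g,f_1,f_2$,
\begin{equation}\label{form}
\partial_tI-d\Delta I=I\big(-g(\tilde I+\tilde R)+f_1\big),\qquad
\partial_tR-d\Delta R=g(\bar\mu\tilde I-\bar\lambda\tilde R)+f_2 .
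\end{equation}
Then the chain rule gives
\begin{equation}\label{eq H}
\partial_tH-d\Delta H=-g(\bar\mu\tilde I^2+\bar\lambda\tilde R^2)-d\big(\bar\mu\bar I|\nabla\ln I|^2+|\nabla R|^2\big)+\bar\mu\tilde If_1+\tilde Rf_2 .
\end{equation}

\begin{prop}\label{prop liouville}
Under the hypotheses of Theorem \ref{th cv}, exactly one element of $\EE$ satisfies $\inf I>0$, and it is an endemic equilibrium.
\end{prop}

\begin{proof}
Let $(S,I,R)\in\EE$ with $\inf I>0$.

\medskip\noindent\textbf{Case (a).} Let $(S^\star,I^\star,R^\star)$ be given by Proposition \ref{prop stat}, so that $\theta:=\max(R^\star/I^\star)<1$. The bounded functions $u:=I/I^\star-1$ and $v:=R/R^\star-1$ solve
\begin{align*}
\partial_tu-d\Delta u-2d\nabla\ln I^\star\cdot\nabla u&=\alpha I\Big(-\frac{R^\star}{I^\star}v-u\Big),\\
\partial_tv-d\Delta v-2d\nabla\ln R^\star\cdot\nabla v&=\frac{\mu I^\star}{R^\star}(u-v).
\end{align*}
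Lemma \ref{lem mp} yields $\|u\|_\infty\le\theta\|v\|_\infty$ and $\|v\|_\infty\le\|u\|_\infty$. Hence $u=v=0$.

\medskip\noindent\textbf{Case (b).} Let $\bar\mu=\mu/\alpha$ and $\bar\lambda=\lambda/\alpha$. Since $\gamma^\star=\alpha(M-\bar\mu)$, condition \eqref{super} forces $M>\bar\mu$. Define $\bar I,\bar R>0$ by $\bar I+\bar R=M-\bar\mu$ and $\bar\mu\bar I=\bar\lambda\bar R$. Then $(\bar\mu,\bar I,\bar R)$ is an endemic equilibrium, and \eqref{form} holds with $g=\alpha$ and $f_1=f_2=0$. Because $\inf I>0$, the function $H$ is bounded and $H\le C(\tilde I^2+\tilde R^2)$ for some $C$. By \eqref{eq H}, $\partial_tH-d\Delta H\le-cH$ for some $c>0$, and Lemma \ref{lem mp} gives $H=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th speed}]
The equilibrium is given by Proposition \ref{prop stat}. We have
\[
\partial_tI-d\Delta I=\big(\gamma^\star+\alpha(P-M)-\alpha I-\alpha R\big)I .
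\]
Let $0<\eta<|\lambda_1^\star|$. By Lemma \ref{lem RI}, there are a constant $\beta_\eta>0$, independent of the datum, and a time $T>0$ such that
\begin{equation}\label{sandwich}
(\gamma^\star-\eta)I-\beta_\eta I^2\ \le\ \partial_tI-d\Delta I\ \le\ (\gamma^\star+\eta)I-\alpha I^2\qquad\text{for }t\ge T .
\end{equation}
The elements of $\EE$ satisfy these inequalities for all $t\in\R$. Replacing $\gamma^\star$ by $\gamma^\star\pm\eta$ in \eqref{FG} changes $-k(\rho)$ into $-k(\rho)\pm\eta$. Since $-k(\rho)\ge|\lambda_1^\star|$, we get
\begin{equation}\label{inclusions}
\Big(1-\frac\eta{|\lambda_1^\star|}\Big)\W\subset\W_{\gamma^\star-\eta},\qquad
\W_{\gamma^\star+\eta}\subset\Big(1+\frac\eta{|\lambda_1^\star|}\Big)\W .
\end{equation}
Fix $\e\in(0,1)$ and take $\eta=\e|\lambda_1^\star|/4$.

\paragraph{Step 1. Ahead of the front.} Let $u$ solve \eqref{KPP} with $\gamma=\gamma^\star+\eta$, $\beta=\alpha$ and $u(0,\cdot)=I_0$. The functions $u$ and $I$ solve linear heat equations with bounded potentials and have the same initial datum. Hence $I(T,\cdot)\le Cu(T,\cdot)$ for some $C\ge1$. As $Cu$ is a supersolution of the equation for $u$, \eqref{sandwich} gives $I\le Cu$ for $t\ge T$. By Theorem \ref{th FG} and \eqref{inclusions}, $I\to0$ uniformly outside $(1+\e)t\W$. The same holds for $R$ by Lemma \ref{lem RI}, and \eqref{outside} follows from $S=P-I-R$.

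\paragraph{Step 2. Behind the front.} For $t\ge T$, the function $I$ lies above a solution of \eqref{KPP} with $\gamma=\gamma^\star-\eta$, $\beta=\beta_\eta$ and a non-zero compactly supported datum at time $T$. Theorem \ref{th FG} and \eqref{inclusions} give
\[
\liminf_{t\to+\infty}\ \inf_{x\in(1-\e/2)t\W}I(t,x)>0 .
\]
Since $w^\star$ is positive and continuous, $(1-\e)\W$ is a compact subset of the interior of $(1-\e/2)\W$. Consequently, if $t_n\to+\infty$ and $x_n\in(1-\e)t_n\W$, then
\begin{equation}\label{limits}
\text{every limit $(S_\infty,I_\infty,R_\infty)$ along $(t_n,x_n)$ satisfies }\inf_{\R\times\R^N}I_\infty>0 .
\end{equation}

\paragraph{Step 3. A uniform lower bound.} Let $\eta_0=|\lambda_1^\star|/2$, and let $p$ be the positive stationary solution of \eqref{KPP} with $\gamma=\gamma^\star-\eta_0$ and $\beta=\beta_{\eta_0}$. Let $u$ solve this equation with a non-negative, non-zero, compactly supported datum smaller than $\inf I_\infty$. Then $I_\infty(t,x)\ge u(s,x)$ for all $t\in\R$ and $s>0$, so that $I_\infty\ge p$. Lemma \ref{lem mp}, applied to the equations for $R$ and $S$, gives
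\[
R_\infty\ge\min(\mu/\lambda)\min p,\qquad S_\infty\ge\min(\lambda/\alpha)\,\frac{\inf R_\infty}M .
\]
These bounds depend neither on $\e$ nor on the datum. They hold along every sequence as in \eqref{limits}, which proves \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th cv} and Corollary \ref{cor hom}]
By Proposition \ref{prop liouville}, the endemic equilibrium is unique and coincides with every limit in \eqref{limits}. This proves the theorem. For constant coefficients, (b) holds and $k(\rho)=-d|\rho|^2-\gamma^\star$, so $\W$ is the closed ball of radius $c^\star$. The corollary follows from the theorem and \eqref{outside}.
\end{proof}

\section{A medium in which the solutions do not converge}\label{sec osc}

It is enough to prove Theorem \ref{th osc} for $d=M=1$, with the lattice $10\Z^N$ in place of $\Z^N$. Indeed, if $(S,I,R)$ is a solution in this setting, then $M(S,I,R)(100dt,10x)$ solves \eqref{SIRS} with diffusivity $d$ and coefficients $100d\,(\alpha/M,\mu,\lambda)(10x)$. We write $B_r$ for the open ball of radius $r$ centered at $0$. We set $\Omega:=B_3$, and we denote by $(E_t)_{t\ge0}$ the Dirichlet heat semigroup of $\Omega$.

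The mechanism is as follows. In $\Omega$, the infectious individuals concentrate near the origin. The few that reach a thin shell around $|x|=1$ meet very high rates of transmission and of recovery, so that nearly all the recoveries in $\Omega$ take place there. The recovered individuals need some time to diffuse back to the origin. The epidemic is thus regulated with a delay, and it overshoots. Outside the translates of $\Omega$, a fast reaction holds $(I,R)$ close to a constant state, which isolates these balls from each other.

We study in turn the delayed equation, the ball and the exterior region.

\subsection{A logistic equation with delay}

It has been known since Hutchinson \cite{Hut} and Wright \cite{Wright} that a delay can make the logistic equation oscillate. We need a version that tolerates a small error for all time. Given $c_0\in(0,1]$ and $C_0\ge1$, consider kernels $\kappa$ on $(0,+\infty)$ such that
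\begin{equation}\label{kernel}
0\le\kappa(t)\le C_0e^{-c_0(t+1/t)},\qquad\int_0^{+\infty}\kappa=1,\qquad\int_0^1\kappa\ge c_0 .
\end{equation}
We write $\kappa*m(t)=\int_0^t\kappa(t-s)m(s)\,ds$.

\begin{lemma}\label{lem delay}
There are $\sigma,K\ge1$ and $\eta>0$, depending only on $c_0,C_0$, with the following property. Let $\kappa$ satisfy \eqref{kernel}, let $T\in(0,+\infty]$, and let $m:[0,T)\to[0,K+1]$ be a $C^1$ function with
\[
m(0)\le\eta,\qquad|m'-\sigma m(1-\kappa*m)|\le\eta .
\]
Then $m\le K$. If moreover $T=+\infty$ and $\limsup_{t\to+\infty}m>1/8$, then
\[
\liminf_{t\to+\infty}m\le\frac18,\qquad\limsup_{t\to+\infty}m\ge1 .
\]
\end{lemma}

\begin{proof}
Let $m_0:=c_0/(8C_0)\le1/8$. Choose $\sigma\ge8/(c_0m_0)$ so large that $s_1:=8\ln\sigma/\sigma\le1$ and
\begin{equation}\label{sigma}
C_0\sigma^{16}e^{-c_0/s_1}\le\frac14,\qquad
\Big(\frac14+C_0Q\Big)e^{2-c_0^2Q/2}\le\frac18\quad\text{for all }Q\ge m_0\sigma .
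\end{equation}
Set $K:=e^{4\sigma}$ and $\eta:=m_0e^{-\sigma K^2}/(K+4)$. Define
\[
F(t):=C_0\int_0^te^{-c_0(t-s)}m(s)\,ds .
\]
We call $t_0$ an \emph{onset} if $m(t_0)=m_0$ and $F(t_0)\le1/4$. If $m$ never reaches $m_0$, there is nothing to prove. Otherwise, the first time at which it does is an onset, because $C_0m_0/c_0=1/8$. We now follow $m$ after an arbitrary onset $t_0$. All statements are restricted to times smaller than $T$.

\paragraph{Step 1. Growth.} Since $m'\ge-\sigma Km-\eta$, we have $m\ge m_0e^{-\sigma K^2}-\eta K=4\eta$ on $[t_0,t_0+K]$. On this interval, therefore,
\begin{equation}\label{log}
\sigma\Big(\frac34-\kappa*m\Big)\le\frac{m'}m\le\sigma(2-\kappa*m).
\end{equation}
In particular $m\le K$ on $[t_0,t_0+2]$, and $m\le\sigma^{16}$ on $[t_0,t_0+s_1]$. On the latter interval, \eqref{kernel} and \eqref{sigma} give
\[
\kappa*m\le F(t_0)+C_0\sigma^{16}e^{-c_0/s_1}\le\frac12,
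\]
so that $m'\ge\sigma m/4$. It follows that
\begin{equation}\label{mass}
\int_{t_0}^{t_0+1}m\ \ge\ \frac{4m_0}\sigma(\sigma^2-1)\ \ge\ m_0\sigma\ \ge\ \frac8{c_0}.
\end{equation}

\paragraph{Step 2. Collapse.} Let $Q:=\int_{t_0}^{t_0+2}m\in[m_0\sigma,2K]$ and $s_2:=c_0Q/2\in[4,K]$. For $1\le s\le K$, we integrate \eqref{log} and use $\int_0^1\kappa\ge c_0$ to get
\[
\ln\frac{m(t_0+s)}{m_0}\le\sigma\Big(2s-c_0\int_{t_0}^{t_0+s-1}m\Big).
\]
The right-hand side is negative for $2\le s\le3$ by \eqref{mass}, and for $3\le s<s_2$ by the definition of $s_2$. Hence $m<m_0$ on $[t_0+2,t_0+s_2)$.

\paragraph{Step 3. Return.} Let $t_1$ be the first time after $t_0+2$ at which $m=m_0$, if there is one. Then $t_1\ge t_0+s_2$, and \eqref{sigma} gives
\[
F(t_1)\le\Big(\frac14+C_0Q\Big)e^{-c_0(s_2-2)}+\frac18\le\frac14 .
\]
So $t_1$ is again an onset.

By induction, we obtain a finite or infinite sequence of onsets, at least $4$ apart. We have $m\le K$ during the two units of time that follow each of them, and $m\le m_0$ at all other times. If $T=+\infty$ and $\limsup m>1/8$, the sequence is infinite. By \eqref{mass}, $m$ exceeds $1$ after each onset, which ends the proof.
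\end{proof}

Our kernels are of the following type. Let $q\ge0$ be smooth, radial and supported in $\{1\le|x|\le2\}$, and normalize it so that
\begin{equation}\label{def kappa}
\kappa(t):=(E_tq)(0)\quad\text{satisfies}\quad\int_0^{+\infty}\kappa=1 .
\end{equation}
The function $\int_0^{+\infty}E_tq\,dt$ is radial and superharmonic, so it is maximal at the origin. The Green function of $\Omega$ with pole at $0$ lies between two positive constants on $\{1\le|x|\le2\}$. Thus
\begin{equation}\label{prop q}
0\le\int_0^{+\infty}E_tq\,dt\le1\ \text{ in }\Omega,\qquad C^{-1}\le\int_\Omega q\le C,
\end{equation}
where $C$ depends only on $N$. The Dirichlet heat kernel is positive, is bounded by the Gaussian kernel, and decays exponentially as $t\to+\infty$. Hence \eqref{kernel} holds with constants $c_0,C_0$ that depend only on $N$, and not on $q$. From now on, $\sigma,K,\eta$ are the corresponding constants of Lemma \ref{lem delay}.

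\subsection{Oscillations in a ball}

\begin{prop}\label{prop ball}
There are smooth functions $\alpha_0>\mu_0>0$ on $\ol\Omega$ and numbers $\delta,\ell>0$ with the following property. Let $I>0$ and $R$ belong to $C^{1,2}([0,+\infty)\times\ol\Omega)$ and satisfy
\begin{equation}\label{approx}
\big|\partial_tI-\Delta I-\big(\alpha_0(1-I-R)-\mu_0\big)I\big|\le\delta I,\qquad
|\partial_tR-\Delta R-\mu_0I|\le\delta .
\end{equation}
Assume that $I+|R-\frac12|\le\delta$ on $\{0\}\times\ol\Omega$ and on $[0,+\infty)\times\partial\Omega$. Then
\[
\liminf_{t\to+\infty}I(t,0)\le\ell,\qquad\limsup_{t\to+\infty}I(t,0)\ge2\ell .
\]
\end{prop}

\begin{proof}
The construction depends on a large integer $n$. In this proof, $C$ denotes constants that depend only on $N$. We write $o(1)$ for quantities that tend to $0$ as $n\to+\infty$, uniformly with respect to $t$, $x$ and the pair $(I,R)$.

\paragraph{Step 1. The coefficients.} Let $h:=e^{-10n}$. Choose a smooth function $\omega:\R\to[h,1]$, equal to $h$ on $[1,1+h^2]$ and to $1$ outside $[1-h^2,1+2h^2]$. Choose $q$ as in \eqref{def kappa}, supported in $\{1\le|x|\le1+h^2\}$. Set
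\[
\varphi(x):=e^{-n|x|^2/2}\,\omega(|x|),\qquad a:=\frac{2nq}\varphi .
\]
Take $\e>0$ so small that
\[
\e\Big(\frac n\varphi+\sigma+a+\frac{|\Delta\varphi|}\varphi\Big)\le\frac1n\quad\text{in }\ol\Omega,
\]
and define
\[
\alpha_0:=\frac{\sigma+a}\e,\qquad\mu_0:=\frac{\alpha_0}2-\sigma+\frac{\Delta\varphi}\varphi,\qquad\delta:=\e^3,\qquad\ell:=\frac{\e^2}{4n}.
\]
For $n\ge3$ we have $|\mu_0-\alpha_0/2|\le1/(n\e)<\alpha_0/2$, so that $0<\mu_0<\alpha_0$.

We introduce new unknowns $J,v$ and an operator $\LL$ by
\[
I=\frac{\e^2}n\varphi J,\qquad R=\frac12+\e v,\qquad\LL J:=\varphi^{-2}\operatorname{div}(\varphi^2\nabla J).
\]
On the parabolic boundary, $0<J\le1/n$ and $|v|\le\e^2$. Let $T\in(0,+\infty]$ be maximal such that $J\le K+1$ on $[0,T)\times\ol\Omega$. We work on this time interval. Since $\Delta(\varphi J)=\varphi\LL J+J\Delta\varphi$, the inequalities \eqref{approx} and the choice of $\e$ give
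\begin{equation}\label{Jv}
\partial_tJ=\LL J+\big(\sigma-(\sigma+a)v+o(1)\big)J,\qquad\partial_tv=\Delta v+qJ+o(1).
\end{equation}
By the maximum principle in the bounded domain $\Omega$,
\begin{equation}\label{duhamel}
v(t,\cdot)=\int_0^tE_s\big(qJ(t-s,\cdot)\big)\,ds+o(1).
\end{equation}
Thus $|v|\le C$ by \eqref{prop q}, and
\begin{equation}\label{rough}
|\partial_tJ-\LL J|\le C(1+a).
\end{equation}

\paragraph{Step 2. $J$ is almost constant in space near the origin.} In $B_{1/2}$ we have $a=0$, and $\LL=\Delta-2nx\cdot\nabla$ is the Ornstein-Uhlenbeck operator. It is symmetric with respect to the probability measure $d\nu=(n/\pi)^{N/2}e^{-n|x|^2}dx$. Fix $\zeta\in C_c^\infty(B_{1/4})$, independent of $n$, with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/8}$. Define
\[
m(t):=\int\zeta J(t,\cdot)\,d\nu\ \in[0,K+1].
\]
We have $m(0)=o(1)$, $\int\zeta\,d\nu=1+o(1)$ and $\int|\LL\zeta|\,d\nu=o(1)$. Hence \eqref{Jv} gives
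\begin{equation}\label{m'}
m'=\sigma\int\zeta(1-v)J\,d\nu+o(1),\qquad|m'|\le C .
\end{equation}
We claim that
\begin{equation}\label{core}
J(t,x)=m(t)+o(1)\quad\text{for }|x|\le1/4 .
\end{equation}
Let $\tau:=n^{-1/2}$ and $t':=\max\{t-\tau,0\}$. Extend the restriction of $J(t',\cdot)$ to $\ol B_{1/2}$ to a continuous function $f$ on $\R^N$ with the same range. By Mehler's formula,
\[
U(s,x):=\int f\big(e^{-2ns}x+\sqrt{1-e^{-4ns}}\,y\big)\,d\nu(y)
\]
solves $\partial_sU=\Delta U-2nx\cdot\nabla U$ with $U(0,\cdot)=f$. The function $e^{2nNs+n|x|^2}$ solves the same equation. The maximum principle in $B_{1/2}$ and \eqref{rough} yield
\[
|J(t'+s,x)-U(s,x)|\le Cs+(K+1)e^{2nNs+n(|x|^2-1/4)} .
\]
The right-hand side is $o(1)$ for $s\le\tau$ and $|x|\le1/4$. If $t\le\tau$, then $f=o(1)$, hence $U=o(1)$. If $t>\tau$, differentiating the Gaussian kernel gives $|\nabla U(\tau,\cdot)|\le C\sqrt n\,e^{-2\sqrt n}$. In both cases the oscillation of $J(t,\cdot)$ on $\ol B_{1/4}$ is $o(1)$, and \eqref{core} follows.

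\paragraph{Step 3. The estimate extends across the shell.} We view radial functions as functions of $r=|x|$. On such functions, $\LL f=w^{-1}(wf')'$ with $w(r):=r^{N-1}\varphi(r)^2$. For $1/4\le r\le3$, define
\[
\chi(r):=\int_{1/4}^r\frac1{w(s)}\Big(\int_s^3w\,(1+a)\Big)ds,\qquad
\xi(r):=\frac{\int_{1/4}^r1/w}{\int_{1/4}^31/w}.
\]
These functions are non-negative, and $\LL\chi=-(1+a)$, $\LL\xi=0$, $\xi(3)=1$.

The shell was designed so that
\[
\int_{1/4}^3\omega^{-2}\,dr\le6,\qquad\int_0^3wa\,dr\le Cn\int_\Omega q\varphi\,dx\le Cnh .
\]
For $s\ge r\ge1/4$ we have $s^2-r^2\ge(s-r)/2$. Therefore
\[
\chi'(r)\le\frac C{\omega(r)^2}\Big(\int_r^3e^{-n(s^2-r^2)}ds+nhe^{9n}\Big)\le\frac C{\omega(r)^2}\Big(\frac1n+ne^{-n}\Big),
\]
and $\chi=o(1)$ on $[1/4,3]$. Moreover $\int_{1/4}^21/w\le Ce^{4n}$ and $\int_{5/2}^31/w\ge e^{6n}/C$, so that $\xi=o(1)$ on $[1/4,2]$.

By \eqref{rough} and \eqref{m'}, we have $|(\partial_t-\LL)(J-m)|\le C(1+a)$. The difference $J-m$ is $o(1)$ for $t=0$ and for $|x|=1/4$. It lies between $-(K+1)$ and $o(1)$ for $|x|=3$. The maximum principle in $\{1/4<|x|<3\}$ gives
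\[
-C\chi-(K+1)\xi+o(1)\le J-m\le C\chi+o(1).
\]
Together with \eqref{core}, this proves
\begin{equation}\label{flat}
J\le m+o(1)\ \text{ in }\ol\Omega,\qquad J=m+o(1)\ \text{ in }\ol B_2 .
\end{equation}

\paragraph{Step 4. The equation for $m$.} By \eqref{duhamel}, \eqref{flat} and \eqref{prop q}, we have $v=V+o(1)$, where
\[
V(t,x):=\int_0^t(E_sq)(x)\,m(t-s)\,ds .
\]
Extended by $0$ for $t<0$, the function $V$ solves the heat equation in $B_1$ and is bounded by $K+1$. Hence $|\nabla V|\le C$ in $B_{1/2}$. As $V(t,0)=\kappa*m(t)$ and $\int|x|\,d\nu=o(1)$, we deduce from \eqref{m'} that
\[
m'=\sigma m(1-\kappa*m)+o(1).
\]
For $n$ large, Lemma \ref{lem delay} applies and gives $m\le K$. By \eqref{flat}, $J\le K+1/2$ on $[0,T)\times\ol\Omega$. Since $T$ is maximal, $T=+\infty$.

\paragraph{Step 5. Conclusion.} Suppose that $\limsup m\le1/8$. Then \eqref{prop q} gives $V\le1/4$ for large $t$. If $n$ is large, \eqref{Jv} then implies that $\partial_tJ\ge\LL J+\sigma J/2$ in $B_{1/4}$ for large $t$. The first Dirichlet eigenvalue of $-\LL$ in $B_{1/4}$ is at most
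\[
\frac{\int|\nabla\zeta|^2\,d\nu}{\int\zeta^2\,d\nu}=o(1).
\]
Since $J>0$, comparison with a multiple of the first eigenfunction shows that $J$ grows exponentially. This contradicts $J\le K+1$.

Hence Lemma \ref{lem delay} gives $\liminf m\le1/8$ and $\limsup m\ge1$. By \eqref{core}, if $n$ is fixed large enough, then $\liminf J(t,0)\le1/4$ and $\limsup J(t,0)\ge1/2$. Since $I(t,0)=4\ell J(t,0)$, the proof is complete.
\end{proof}

\subsection{The exterior region}

Fix a smooth $10\Z^N$-periodic function $b\ge0$ that vanishes exactly on $\ol\Omega+10\Z^N$. The following lemma will provide the boundary condition needed in Proposition \ref{prop ball}. We denote by $\fint_{B_4}$ the average over $B_4$.

\begin{lemma}\label{lem ext}
Let $c_1,C_1,\beta>0$ and $\theta\in(0,1/2)$. There is $\Gamma>0$ such that every classical solution $y:[T_0,+\infty)\times\R^N\to(0,1]$ of
\begin{equation}\label{eq y}
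\partial_ty-\Delta y\ge c_1\Gamma b\,y(1-y)-C_1y
\end{equation}
has the following properties:
\begin{itemize}
\item[(i)] $\fint_{B_4}y(t,\cdot)\ge1/12$ for all large $t$;
\item[(ii)] if $\fint_{B_4}y(t_0,\cdot)\ge\beta$ for some $t_0\ge T_0$, then $y\ge1-\theta$ on $[t_0+\theta,+\infty)\times\partial\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varrho\in(0,1/4)$, let $Y$ solve $\partial_tY-\Delta Y=C_1$ in $B_{3+\varrho}$, with $Y=0$ on the boundary and $Y(0,\cdot)=1$. For $t\ge\theta/2$, the gradient of $Y$ is bounded up to the boundary, independently of $t$ and $\varrho$. We can thus fix $\varrho$ so that $Y\le\theta/2$ on $[\theta/2,+\infty)\times\partial\Omega$.

Let $A:=\{3+\varrho\le|x|\le4\}$, and let $b_0>0$ be the minimum of $b$ on $\{3+\varrho/2\le|x|\le5\}$. For $x_0\in A$, let $\phi$ be the first Dirichlet eigenfunction of $-\Delta$ in $x_0+B_{\varrho/2}$, with $\phi(x_0)=\max\phi=1$, and let $\Lambda$ be the eigenvalue. If $g(t)\in(0,1]$ solves
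\begin{equation}\label{ode g}
g'=g\big(c_1\Gamma b_0(1-g)-C_1-\Lambda\big),
\end{equation}
then $g\phi$ satisfies the reverse of inequality \eqref{eq y} in $x_0+B_{\varrho/2}$. Hence, if $y\ge g$ in $B_5$ at some time, then $y\ge g$ in $A$ at all later times.

For $\Gamma$ large, all these solutions $g$ converge to the same limit, which is larger than $1/2$. Since $y>0$ and $|A|\ge\frac3{16}|B_4|$, this gives (i).

To prove (ii), note that $y(t_0+s,\cdot)\ge e^{-C_1s}e^{s\Delta}y(t_0,\cdot)$. So $y(t_0+\theta/4,\cdot)\ge\beta'$ in $B_5$, where $\beta'>0$ depends only on $\beta,\theta,C_1,N$. For $\Gamma$ large, the solution of \eqref{ode g} starting from $\beta'$ stays above $1-\theta/2$ after a time $\theta/4$. Thus $y\ge1-\theta/2$ in $A$ for $t\ge t_0+\theta/2$. Finally $(\partial_t-\Delta)(1-y)\le C_1$, and the maximum principle in $B_{3+\varrho}$ gives
\[
1-y(t,x)\le\frac\theta2+Y\Big(t-t_0-\frac\theta2,x\Big).
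\]
The right-hand side is at most $\theta$ for $t\ge t_0+\theta$ and $x\in\partial\Omega$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th osc}]
Let $\alpha_0,\mu_0,\delta,\ell$ be given by Proposition \ref{prop ball}. Extend $\alpha_0,\mu_0$ to smooth $10\Z^N$-periodic functions with $0<\mu_0<\alpha_0$. Fix $T_1>0$ such that $\|E_{T_1}1\|_\infty\le\delta/4$. For $\bar I\in(0,1/4)$ and $\Gamma>0$, set
\[
\bar R:=\frac12,\qquad\bar\mu:=\frac12-\bar I,\qquad\bar\lambda:=2\bar\mu\bar I,
\]
and
\begin{equation}\label{coeffs}
\alpha:=\alpha_0+\Gamma b,\qquad\mu:=\mu_0+\bar\mu\,\Gamma b,\qquad\lambda:=\bar I+\bar\lambda\,\Gamma b .
\end{equation}
These functions are smooth and positive, and $\gamma^\star=\alpha-\mu>0$. We shall choose $\bar I$ small and then $\Gamma$ large, both independently of the initial datum.

Let $(S,I,R)$ be issued from an admissible datum with mean $1$. There is $T_0>0$, which depends on the datum and on the coefficients, such that
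\begin{equation}\label{T0}
P\le2\quad\text{and}\quad|\alpha(P-1)|\le\bar I\qquad\text{for }t\ge T_0 .
\end{equation}

\paragraph{Step 1. A supersolution of a KPP equation.} Since $\bar\mu+\bar I+\bar R=1$ and $\bar\mu\bar I=\bar\lambda\bar R$, the pair $(I,R)$ satisfies \eqref{form} with
\[
g=\Gamma b,\qquad f_1=\alpha_0(1-I-R)-\mu_0+\alpha(P-1),\qquad f_2=\mu_0I-\bar IR .
\]
For $t\ge T_0$, the functions $f_1,f_2$ are bounded independently of $\Gamma$ and of the datum. Let $H$ be given by \eqref{def H}. From $\nabla H=\bar\mu\tilde I\,\nabla\ln I+\tilde R\,\nabla R$ and $|\tilde I|,|\tilde R|\le2$, we get
\[
\frac{\bar I}8|\nabla H|^2\le\bar\mu\bar I|\nabla\ln I|^2+|\nabla R|^2 .
\]
Set $y:=e^{-\bar IH/8}\in(0,1]$. By \eqref{eq H},
\[
\partial_ty-\Delta y=-\frac{\bar I}8\,y\Big(\partial_tH-\Delta H+\frac{\bar I}8|\nabla H|^2\Big)
\ge\frac{\bar I}8\,y\Big(\Gamma b(\bar\mu\tilde I^2+\bar\lambda\tilde R^2)-2|f_1|-2|f_2|\Big).
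\]
Moreover, $1-y\le C(\tilde I^2+\tilde R^2)$ with $C$ depending only on $\bar I$. Indeed, where $I\ge\bar I/2$ this follows from $1-y\le H$, and elsewhere from $\tilde I^2\ge\bar I^2/4$. Hence $y$ satisfies \eqref{eq y} for $t\ge T_0$, with constants $c_1,C_1$ that depend only on $\bar I,\alpha_0,\mu_0$.

\paragraph{Step 2. Choice of $\Gamma$.} Let $y_*\in(0,1]$ be the minimum of $y$, seen as a function of $(I,R)$, on $[\bar I,2]\times[0,2]$. Then
\begin{equation}\label{Iy}
I\le\bar I+\frac{2y}{y_*}\qquad\text{for }t\ge T_0 .
\end{equation}
Let $\beta:=\bar Iy_*/4<1/12$. Choose $\theta\in(0,\bar I]$ so small that $y\ge1-\theta$ implies $|\tilde I|\le\bar I$ and $|\tilde R|\le\bar I$. We take for $\Gamma$ the number given by Lemma \ref{lem ext}. It depends on $\bar I$, but not on the datum.

\paragraph{Step 3. Arrival of the epidemic in a distant cell.} The function $I(T_0,\cdot)$ is bounded by a multiple of $e^{T_0\Delta}I_0$, so it tends to $0$ as $|x|\to+\infty$. The same is then true of $y(T_0,\cdot)$. Hence $\fint_{B_4}y(T_0,j+\cdot)<\beta$ for all but finitely many $j\in10\Z^N$. Fix such a $j$ and translate it to the origin.

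By Lemma \ref{lem ext} (i), there is $t_0>T_0$ with $\fint_{B_4}y(t_0,\cdot)=\beta$. From \eqref{Iy} and Lemma \ref{lem ext} (ii), we obtain
\begin{equation}\label{arrival}
\int_\Omega I(t_0,\cdot)\le2|B_4|\,\bar I,\qquad
I\le2\bar I\ \text{ and }\ \Big|R-\frac12\Big|\le\bar I\ \text{ on }[t_0+\theta,+\infty)\times\partial\Omega .
\end{equation}

\paragraph{Step 4. $R$ becomes close to $1/2$ in $\Omega$ before $I$ has grown.} In this step, $C$ denotes constants that depend only on $N,\alpha_0,\mu_0,T_1$, and not on $\bar I$ or $\Gamma$. In $\Omega$ we have $b=0$, so that $\partial_tI-\Delta I\le C_2I$ with $C_2=2\max\alpha_0$. On $\partial\Omega$, we have $I\le2$ during $[t_0,t_0+\theta]$ and $I\le2\bar I$ afterwards. By comparison, for $s\ge1$,
\[
e^{-C_2s}I(t_0+s,\cdot)\le E_s\big(I(t_0,\cdot)\big)+2\bar I+2\big(E_{s-\theta}1-E_s1\big)\le C\bar I .
\]
The last inequality uses \eqref{arrival}, the bound $\theta\le\bar I$, and the fact that $\|E_s\|_{L^1\to L^\infty}$ and $\|\partial_sE_s1\|_\infty$ are bounded for $s\ge1/2$.

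Let $t_1:=t_0+1+T_1$. On $[t_0+1,t_1]\times\Omega$ we thus have $I\le C\bar I$, and
\[
|\partial_tR-\Delta R|=|\mu_0I-\bar IR|\le C\bar I .
\]
Since $|R-\frac12|\le2$ at time $t_0+1$, the maximum principle and \eqref{arrival} give
\[
I(t_1,\cdot)+\Big|R(t_1,\cdot)-\frac12\Big|\le2\|E_{T_1}1\|_\infty+C\bar I\le\frac\delta2+C\bar I\quad\text{in }\ol\Omega .
\]
As this last constant $C$ depends neither on $\bar I$ nor on $\Gamma$, we can choose $\bar I$ from the start so that $(C+3)\bar I\le\delta/2$.

\paragraph{Step 5. Conclusion.} By Step 4 and \eqref{arrival}, we have $I+|R-\frac12|\le\delta$ on $\{t_1\}\times\ol\Omega$ and on $[t_1,+\infty)\times\partial\Omega$. By \eqref{coeffs} and \eqref{T0}, the inequalities \eqref{approx} hold in $\ol\Omega$ for $t\ge t_1$. Proposition \ref{prop ball} therefore applies to $(I,R)(t_1+\cdot,\cdot)$. In the original coordinates, it gives
\[
\liminf_{t\to+\infty}I(t,j)\le\ell,\qquad\limsup_{t\to+\infty}I(t,j)\ge2\ell .\qedhere
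\]
\end{proof}

\end{document}
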